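# A short proof of the Goodman–Wenzl path algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goodman and Wenzl showed that the antispherical Kazhdan–Lusztig polynomials of an affine Weyl group can be computed along piecewise linear paths that cross a facet of any codimension in a single step. We prove their theorem by linear algebra. Up to a scalar, their path operator is the orthogonal projection onto the intersection of the images of some generators $C_s$. This projection commutes with the bar involution because each $C_s$ is symmetric and commutes with it.

## 1. Known results and what is new

The theorem in question is [GW, Theorem 2.2], together with its consequence for arbitrary dominant paths, [GW, Corollary 3.1]. It states that
$$\underline N_{\mu+\Lambda}=\mathbf P\,\mathbf F_\Lambda\,\underline N_\mu ,$$
where $\mathbf F_\Lambda$ is an explicit operator attached to a segment and $\mathbf P$ is a triangular reduction. It extends the wall-by-wall recursion of [KL, D, S] to singular weights, and it generalizes the type $A$ algorithms of [LLT, GW2] to all types.

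Ryom-Hansen [R] independently defined similar operators and proved path independence in type $A$, using the Fock space. Bowman and Cox [BC, §10] use the algorithm in a wider setting and refer to [GW] for it. Williamson [W, §2.3] proves analogous formulas for translation onto and out of walls in the Schur algebroid.

The only proof I know in all types is that of [GW]. Like the calculation in [W], it works in the Hecke algebras of finite parabolic subgroups $Q\subset P$. It uses the formula for the Kazhdan–Lusztig element $C_P$ of the longest element, the self-duality of $C_P$ and of the Poincaré polynomial $[Q]_v$, and the identities $H_wC_P=v^{-\ell(w)}C_P$ and $C_QC_P=[Q]_vC_P$.

**What is new is the proof.** It uses none of these facts and never multiplies two elements of the Hecke algebra. From Kazhdan–Lusztig theory it takes only the matrix of $C_s$ and the defining property of the basis.

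| Point to be proved | In [GW] | Here |
|---|---|---|
| $\mathbf F$ preserves self-duality | Calculus of $C_P$ (§1.2; Lemmas 1.3, 1.4(c,d), 2.1) | $C_s$ is a symmetric matrix |
| Terms vanish at the boundary of the chamber | An induction (Lemma 1.3) | A constant function with a zero is zero |
| Basis elements are sums over facets | Descent rule from [KL], then Lemma 1.4(b) | A by-product of the algorithm |
| Leading term | A second induction (Lemma 1.4(a)); coefficient left to the reader | One inequality of lengths |

The vectors $N_x$ below are those of [GW, §1.5]. The bilinear form, and the description of invariants by conditions on coefficients, are standard; see [W, §§2.2–2.3]. Experts will recognize our projection as multiplication by $C_P/[P]_v$. The simplification is that one never needs to know this.

## 2. Definitions and statement

We quote two standard facts, labelled A and B.

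### 2.1. Alcoves

Fix a root system in a Euclidean space $V$ and a number $l>0$. Let $\mathcal C$ be the open dominant chamber and $\rho$ the half-sum of the positive roots.

A *hyperplane* is a set $\{x: x\cdot\alpha=ml\}$ with $\alpha$ a positive root and $m\in\mathbb Z$. It lies *above* $x$ if $x\cdot\alpha<ml$, and *below* $x$ if $x\cdot\alpha>ml$. The hyperplanes cut $V$ into facets, and the open facets are the alcoves.

The reflections in the hyperplanes generate the affine Weyl group $\mathcal W$. It permutes the hyperplanes and acts simply transitively on the alcoves. For a simple reflection $s$, let $As$ be the neighbour of the alcove $A$ across its wall of type $s$.

The *star* $\operatorname{St}(x)$ is the finite set of alcoves whose closure contains $x$. We have $x\in\mathcal C$ if and only if all alcoves of $\operatorname{St}(x)$ are dominant, that is, lie in $\mathcal C$.

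**Fact A** [B, Ch. V, §3.3]. *The stars of the points of an orbit $\mathcal Wx$ partition the set of alcoves. For a suitable set $J$ of simple reflections, they are the classes of the equivalence relation generated by $A\sim As$, $s\in J$.*

This says that the closed fundamental alcove is a fundamental domain, and that the stabilizer of each of its points is generated by simple reflections.

For $x\in\mathcal C$, let $A_+(x)$ be the alcove containing $x+\varepsilon\rho$ for small $\varepsilon>0$, and put
$$\ell(x)=\sum_{\alpha>0}\lfloor x\cdot\alpha/l\rfloor .$$
On a dominant alcove $A$ this function is the usual length $\ell(A)$, and $\ell(x)=\ell(A_+(x))$.

Write $x\to z$ if $z$ lies in the closure of the facet containing $x$. In that case $\operatorname{St}(x)\subset\operatorname{St}(z)$, and $x$ and $z$ lie strictly on the same side of every hyperplane that misses $z$. Let $a(x,z)$ and $b(x,z)$ be the numbers of hyperplanes through $z$ that lie above $x$ and below $x$, respectively. Counting hyperplanes gives
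$$\ell(z)=\ell(x)+a(x,z)\qquad\text{for } x\to z\in\mathcal C. \tag{1}$$
In particular, for $z\in\mathcal C$ and $A\in\operatorname{St}(z)$,
$$\ell(z)-\ell(A)=\#\{\text{hyperplanes separating }A\text{ from }A_+(z)\}. \tag{2}$$
So $A_+(z)$ is the unique longest alcove of $\operatorname{St}(z)$.

### 2.2. The antispherical module

Let $\mathcal N$ be the antispherical module, with scalars extended to $\mathbb Q(v)$. It has a basis $N_A$ indexed by the dominant alcoves. It also has a bar involution, semilinear for $\bar v=v^{-1}$, whose fixed vectors are called *self-dual*.

**Fact B** ([D]; [S, §3, Theorem 3.1]). *The operators*
$$N_AC_s=\begin{cases}N_{As}+v^{\ell(As)-\ell(A)}N_A&\text{if }As\text{ is dominant},\\ 0&\text{otherwise}\end{cases} \tag{3}$$
*commute with the bar involution. For each dominant alcove $A$ there is a unique self-dual vector*
$$\underline N_A=\sum_B n_{B,A}N_B\ \in\ N_A+\sum_{\ell(B)<\ell(A)}v\mathbb Z[v]\,N_B .$$

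### 2.3. The algorithm

We absorb the shift by $\rho$, so our point $x$ is the point $\mu+\rho$ of [GW]. The algorithm manipulates formal combinations of symbols $N_{x'}$, where $x'$ runs over the points of one orbit in $\mathcal C$. We realize these symbols in $\mathcal N$ by setting
$$N_x=\sum_{A\in\operatorname{St}(x)}v^{\ell(x)-\ell(A)}N_A\qquad(x\in\mathcal C).$$
By Fact A, the vectors $N_{x'}$ with $x'\in\mathcal Wx\cap\mathcal C$ have disjoint supports, so they are linearly independent. Let $\mathcal N_x$ be their span. The vectors to be computed are
$$\underline N_x:=\sum_{x'\in\mathcal Wx\cap\mathcal C}n_{A_+(x'),A_+(x)}\,N_{x'}\ \in\ N_x+\sum_{\ell(x')<\ell(x)}v\mathbb Z[v]\,N_{x'}. \tag{4}$$
If $x$ lies in an alcove $A$, then $\underline N_x=\underline N_A$ by definition. For other $x$ we do not yet know that $\underline N_x$ is self-dual.

**The path operator.** A *step* is a triple $x\to z\leftarrow y$ of points of $\mathcal C$, not necessarily distinct. It is *rising* if $b(x,z)=a(y,z)=0$.

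For $x'=wx$ write $z'=wz$. By Fact A this is the only point of $\mathcal Wz$ with $x'\to z'$, so it does not depend on the choice of $w$. Define a linear map $\mathbf F:\mathcal N_x\to\mathcal N_y$ by
$$\mathbf FN_{x'}=\sum_{y'\in\mathcal Wy,\ y'\to z'}v^{\,a(y',z')-b(x',z')}N_{y'}\quad\text{if }z'\in\mathcal C, \tag{5}$$
and $\mathbf FN_{x'}=0$ if $z'\notin\mathcal C$. The points $y'$ in this sum form the orbit of $wy$ under the stabilizer of $z'$. Thus $\mathbf F$ is the operator of [GW, §2.2].

**The reduction.** Call $R\in\mathcal N_y$ *monic at $y$* if
$$R=N_y+\sum_{\ell(y')<\ell(y)}r_{y'}N_{y'},\qquad r_{y'}\in\mathbb Z[v,v^{-1}].$$
If all $r_{y'}$ lie in $v\mathbb Z[v]$, stop. Otherwise let $i\le0$ be the least exponent occurring in them, and let $k_{y'}$ be the coefficient of $v^i$ in $r_{y'}$. Subtract $(v^i+v^{-i})\sum k_{y'}\underline N_{y'}$ from $R$, omitting the factor $v^i+v^{-i}$ if $i=0$, and repeat.

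By (4), each pass keeps $R$ monic at $y$ and raises the least exponent. So the procedure stops. Its output is $\mathbf PR$, as in [GW, §2.3].

**Theorem.** *For every rising step $x\to z\leftarrow y$, the vector $\mathbf F\underline N_x$ is self-dual and monic at $y$, and*
$$\mathbf P\mathbf F\underline N_x=\underline N_y=\underline N_{A_+(y)} .$$

## 3. Proof

Give $\mathcal N$ the $\mathbb Q(v)$-bilinear form for which the $N_A$ are orthonormal. Fix a step $x\to z\leftarrow y$, and let
$$p(n)=\sum_{z'\in\mathcal Wz\cap\mathcal C}\frac{(n,N_{z'})}{(N_{z'},N_{z'})}\,N_{z'}$$
be the orthogonal projection onto $\mathcal N_z$.

**Lemma 1.** *The projection $p$ commutes with the bar involution.*

*Proof.* Write a vector as $\sum_A f(A)\,v^{-\ell(A)}N_A$, and put $f=0$ on the non-dominant alcoves. By (3), the vector lies in $\operatorname{im}C_s$ exactly when $f(As)=f(A)$ for all alcoves $A$. It lies in $\mathcal N_z$ exactly when $f$ is constant on the star of every $z'\in\mathcal Wz$; the constant is then zero if $z'\notin\mathcal C$.

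Take $J$ as in Fact A for the orbit $\mathcal Wz$. Since the matrix (3) is symmetric, we obtain
$$\mathcal N_z=\bigcap_{s\in J}\operatorname{im}C_s,\qquad \mathcal N_z^{\perp}=\sum_{s\in J}\ker C_s .$$
Passing to orthogonal complements here is finite-dimensional linear algebra, because these $C_s$ act on each star separately. Each $C_s$ commutes with the bar involution, so the involution preserves both the image and the kernel of $p$. ∎

**Lemma 2.** *There is a nonzero $c\in\mathbb Q(v)$ such that $\mathbf F=c\,p$ on $\mathcal N_x$.*

*Proof.* Let $x'\in\mathcal Wx\cap\mathcal C$, and write $a=a(x',z')$ and $b=b(x',z')$. The sum $d=a+b$ counts the hyperplanes that contain $z'$ but not $x'$, so it is independent of $x'$.

The scalar $\pi_x=(N_{x'},N_{x'})$ is also independent of $x'$, by (2). Indeed, the element of $\mathcal W$ taking $A_+(x)$ to $A_+(x')$ takes $x$ to $x'$ by Fact A, and it preserves numbers of separating hyperplanes. Define $\pi_z$ in the same way.

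If $z'\notin\mathcal C$, then $\mathbf FN_{x'}=0=pN_{x'}$. Suppose $z'\in\mathcal C$. The stars of the points $y'$ in (5) partition $\operatorname{St}(z')$, so (1) gives
$$\mathbf FN_{x'}=v^{-b}N_{z'}.$$
Also by (1), the vector $N_{z'}$ agrees with $v^aN_{x'}$ on $\operatorname{St}(x')$, so
$$pN_{x'}=v^{a}\,\frac{\pi_x}{\pi_z}\,N_{z'}.$$
Take $c=v^{-d}\pi_z/\pi_x$. ∎

**Proof of the Theorem.** Let the step be rising, and put $R=\mathbf F\underline N_x$.

*The vector $R$ is monic at $y$.* We have $\ell(y)=\ell(z)$, so $A_+(y)$ is the unique longest alcove of $\operatorname{St}(z)$. Hence $\mathbf FN_x=N_z$ is monic at $y$. Every other $x'$ occurring in (4) contributes only points $y'$ with
$$\ell(y')\le\ell(z')\le\ell(x')+d<\ell(x)+d=\ell(z)=\ell(y),$$
by (1) and because $a(x,z)=d$.

For the moment, assume:

$(*)$ $\underline N_x$ is self-dual, and so is $\underline N_{y'}$ whenever $\ell(y')<\ell(y)$.

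*The vector $R$ is self-dual.* By the two lemmas, $c^{-1}R=p\underline N_x$ is self-dual. So its coordinates in the self-dual basis $\{\underline N_A\}$ are bar-invariant. Since $R$ is monic at $y$, the coordinate at $A_+(y)$ is $c^{-1}$. Hence $\bar c=c$, and $R$ is self-dual.

*The reduction gives the right vector.* By $(*)$, the reduction subtracts only self-dual vectors, so $\mathbf PR$ is self-dual. By construction and (2),
$$\mathbf PR\in N_{A_+(y)}+\sum_{\ell(B)<\ell(y)}v\mathbb Z[v]\,N_B .$$
Fact B now gives $\mathbf PR=\underline N_{A_+(y)}$. But $\mathbf PR$ lies in $\mathcal N_y$, where the coefficient of $N_{y'}$ equals the coefficient of $N_{A_+(y')}$. Comparing with (4), we get $\mathbf PR=\underline N_y$. In particular, $\underline N_y$ is self-dual.

*The assumption $(*)$ always holds.* We show that every $\underline N_y$ is self-dual, by induction on $\ell(y)$. For small $\varepsilon>0$, the point $x=y-\varepsilon\rho$ lies in a dominant alcove, so $\underline N_x$ is self-dual. The step $x\to y\leftarrow y$ is rising, and it satisfies $(*)$ by the induction hypothesis. The preceding paragraph then shows that $\underline N_y$ is self-dual. ∎

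## 4. The statement in terms of paths

Goodman and Wenzl consider segments $[x,x+\Lambda]$ that run from a facet $F_0$, through a facet $F\subset\overline{F_0}\cap\overline{F_1}$, into a facet $F_1$. The degenerate cases $F=F_0$ and $F=F_1$ are allowed. Call such a segment *elementary*. Their operator $\mathbf F_\Lambda$ is (5) for the step $x\to z\leftarrow x+\Lambda$, where $z$ is a point of the segment in $F$.

**Corollary** ([GW, Theorem 2.2 and Corollary 3.1]). *Let $x\in\mathcal C$ and $\Lambda\in\overline{\mathcal C}$.*

1. *If $[x,x+\Lambda]$ is elementary, then $\underline N_{x+\Lambda}=\mathbf P\mathbf F_\Lambda\underline N_x$.*
2. *In general there is a path from $x$ to $x+\Lambda$ made of elementary segments with increments $\Lambda_1,\dots,\Lambda_k\in\overline{\mathcal C}$. For every such path,*
$$\underline N_{x+\Lambda}=(\mathbf P\mathbf F_{\Lambda_k})\cdots(\mathbf P\mathbf F_{\Lambda_1})\,\underline N_x .$$

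*Proof.* For part 1, put $y=x+\Lambda$. For every positive root $\alpha$ we have $x\cdot\alpha\le z\cdot\alpha\le y\cdot\alpha$. So $z$ and $y$ lie in $\mathcal C$, the step is rising, and the Theorem applies.

For part 2, the segment $[x,x+\Lambda]$ meets finitely many facets, each in a point or an interval. Cutting it at these points, and at the ends and midpoints of these intervals, gives elementary segments. The formula follows for any path of the stated kind by repeated use of part 1. ∎

**Remark on the order.** We defined "monic" using length, whereas [GW] use a partial order on weights. The procedure $\mathbf P$ uses the order only to single out the leading term, so the choice does not affect it.

The vector $\mathbf F\underline N_x$ is in fact also triangular for the Bruhat order. Since $A_+(z)s<A_+(z)$ for $s\in J$, the lifting property shows that $\{B: B\le A_+(z)\}$ is a union of stars of points of $\mathcal Wz$. This set contains $A_+(x)$. It therefore contains $A_+(x')$ for every $x'$ occurring in $\underline N_x$, because $n_{B,A}\ne0$ implies $B\le A$ [S, §3]. Hence $A_+(y')\le A_+(z)=A_+(y)$ for every $y'$ occurring in $\mathbf F\underline N_x$.
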